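\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\II}{\mathrm{I\!I}}
\newcommand{\oII}{\mathring{\II}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\pd}{\partial}

\title{Exact B-type Weyl anomalies of string defects\\ in six-dimensional $\CN=(1,0)$ SCFTs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the B-type Weyl anomalies of a half-BPS surface defect in any six-dimensional $\CN=(1,0)$ superconformal field theory are fixed by its 't~Hooft anomalies: $d_1=d_2=24k_I+12k_R$, where $k_I$ and $k_R$ are the levels of the two $\SU(2)$ factors of the defect R-symmetry. The derivation applies the Wess--Zumino conditions of conformal supergravity to defects on holomorphic curves in K\"ahler threefolds. It needs neither large $N$ nor $\CN=(2,0)$ supersymmetry. Anomaly inflow then gives the Weyl anomalies in terms of tensor branch data. For D4-brane defects in linear quivers we obtain $d_1=d_2=24(q,r)+6(q,q)$ at finite $N$ and finite charge. This replaces the probe limit value $32(q,r)$ found previously. We confirm the leading term holographically and trace the discrepancy to a factor of two in an entanglement entropy.
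\end{abstract}

\section{Introduction}

Weyl anomalies are hard to compute at strong coupling, while 't~Hooft anomalies can be read off in any convenient phase of a theory. Supersymmetry often relates the two. This is how central charges are found in four-dimensional superconformal field theories (SCFTs) \cite{AFGJ}, and in six-dimensional ones \cite{CDI,BT,CDI2}, for which no Lagrangian is known.

The natural extended operators of a six-dimensional $\CN=(1,0)$ SCFT are string defects, which source the two-form potentials of the tensor branch. The half-BPS ones preserve $\CN=(0,4)$ supersymmetry on their worldsheet $\Sigma$. Under $\delta g_{\mu\nu}=2\sigma g_{\mu\nu}$, such a defect contributes to the variation of $\log Z$ the term \cite{GW,ST}
\begin{equation}\label{eq:weyl}
\frac{1}{24\pi}\int_\Sigma \sigma\left(a_\Sigma R_\Sigma+d_1\,\oII^2-d_2\,W^{ab}{}_{ab}\right)\vol_\Sigma\,.
\end{equation}
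Here $R_\Sigma$ is the intrinsic scalar curvature, $\oII$ is the traceless second fundamental form, and the ambient Weyl tensor is traced over tangent directions. The B-type coefficients are also data of the flat defect: $d_1$ normalizes the two-point function of the displacement operator, and $d_2$ the one-point function of the stress tensor \cite{BMMS,JORR}.

Wang showed that the A-type coefficient $a_\Sigma$ is a linear combination of 't~Hooft anomalies \cite{Wang}. Less is known about the other two. The equality $d_1=d_2$ was proven for superconformal surfaces in four dimensions \cite{BL} and in the $\CN=(2,0)$ theories \cite{DPT2}. In the latter case the value of $d_2$ is known from holography \cite{Estes,JORR} and from the chiral algebra \cite{COBRS,MT}, a tool that $\CN=(1,0)$ theories lack.

For $\CN=(1,0)$ theories, Apruzzi, Mekareeya, Robinson and Tomasiello \cite{AMRT} studied probe D4-branes in the AdS$_7$ solutions of massive IIA supergravity \cite{AFRT,CT}. At large $N$ they found
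\begin{equation}\label{eq:old}
a_\Sigma=24(q,r)+\frac12\sum_i q_ir_i\,,\qquad d_1=d_2=32(q,r)\,.
\end{equation}
The $r_i$ are the ranks in the quiver, the $q_i$ count D4-branes, and $(\cdot,\cdot)$ is defined by the inverse Cartan matrix of $A_{N-1}$. They reproduced $a_\Sigma$ in field theory, but had no independent computation of $d_1$ or $d_2$. More recently, Huang, Yuan and Zhou used an equivariant integration prescription to express the supersymmetric Casimir energy and R\'enyi entropy of these defects through 't~Hooft anomalies \cite{HYZ2}, extending their work on $\CN=(2,0)$ theories \cite{HYZ1}. We are not aware of a derivation of a general relation between $d_{1,2}$ and 't~Hooft anomalies.

In this paper we derive one. Let $k_I$ be the defect anomaly of the bulk R-symmetry $\SU(2)_I$. Let $k_R$ be that of the factor $\SU(2)_R$ of the transverse rotations which acts on the preserved supercharges. Our main result is
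\begin{equation}\label{eq:main}
\boxed{\;d_1=d_2=24\,k_I+12\,k_R\;}
\end{equation}
for any half-BPS superconformal surface defect in any $\CN=(1,0)$ SCFT.

In section~\ref{sec:setup}, we review the coupling to background conformal supergravity and state the two standard assumptions about anomalies that we use.

In section~\ref{sec:proof}, we derive \eqref{eq:main} by wrapping the defect on a holomorphic curve in a K\"ahler threefold. That Weyl anomalies become topological on supersymmetric configurations was observed for four-dimensional SCFTs in \cite{CM}, and for BPS surfaces of the $\CN=(2,0)$ theory in \cite{DT}. What we add is the identification of the coefficients with 't~Hooft anomalies. The main obstacle is that supersymmetry is itself anomalous, as in \cite{Papa}. We show that this anomaly drops out of the relations we need, without computing it.

In section~\ref{sec:inflow}, we combine \eqref{eq:main} with the inflow formula of \cite{ShT}, for a general tensor branch. For the D4-brane defects the result is
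\begin{equation}\label{eq:D4}
a_\Sigma=24(q,r)+3(q,q)+\frac12\sum_i q_ir_i\,,\qquad d_1=d_2=24(q,r)+6(q,q)\,,
\end{equation}
with no large $N$ or probe approximation. The first formula needs only the methods of \cite{Wang,ShT}; the second needs \eqref{eq:main}.

In section~\ref{sec:checks}, we test each of the two coefficients in \eqref{eq:main} by a direct computation. In particular, the probe action of \cite{AMRT} gives $24(q,r)$ for both B-type anomalies, and we locate the origin of the value $32(q,r)$. In appendix~\ref{app:quiver}, we check the quadratic terms in \eqref{eq:D4} against a two-dimensional quiver.

\section{String defects and conformal supergravity}\label{sec:setup}

A flat half-BPS defect preserves $\mathfrak{sl}(2)\oplus\mathfrak{su}(2)_L\oplus\mathfrak{osp}(4^*|2)\subset\mathfrak{osp}(8^*|2)$. Its four Poincar\'e supercharges have a definite two-dimensional chirality, which we call right-moving, and form a $(\mathbf 2,\mathbf 2)$ of $\SU(2)_R\times\SU(2)_I$. With flavor backgrounds turned off, the defect anomaly polynomial is
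\begin{equation}\label{eq:I4}
\CI_4=-k_I\,c_2(I)-k_R\,c_2(R)-k_L\,c_2(L)-\frac{k_g}{24}\,p_1(T\Sigma)\,.
\end{equation}
A right-moving complex Weyl fermion has $k_g=1$, and a doublet of them has level one.

Let $J_1$ generate rotations of $T\Sigma$, let $J_2,J_3$ rotate two orthogonal normal planes, and let $I_3$ be the Cartan generator of $\SU(2)_I$. Then $R_3=\frac12(J_2+J_3)$. In terms of the corresponding Chern roots,
\begin{equation}\label{eq:roots}
\CI_4=\frac{k_I}{4}x_I^2+\frac{k_R}{4}(x_2+x_3)^2+\frac{k_L}{4}(x_2-x_3)^2-\frac{k_g}{24}x_1^2\,.
\end{equation}

The sources for the bulk stress tensor multiplet form the Weyl multiplet \cite{BSV,CVP}. Its bosons are the vielbein $e^A_\mu$, an $\SU(2)_I$ connection $V$ with curvature $F$, an anti-self-dual three-form $T$ and a scalar $D$ of dimension two. Its fermions are the gravitino $\psi_\mu$ and a spinor $\chi$, of dimensions $\frac12$ and $\frac32$. We set the dilatation gauge field to zero; special conformal transformations act on nothing else.

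Let $\epsilon$ and $\eta$ be the parameters of $Q$- and $S$-supersymmetry. The vielbein transforms as $\delta e^A_\mu=\frac12\bar\epsilon\gamma^A\psi_\mu$. On a bosonic background with $T=0$, the fermions transform as \cite[(2.3), (2.4)]{CVP}
\begin{equation}\label{eq:susy}
\delta\psi_\mu=\nabla_\mu\epsilon+\gamma_\mu\eta\,,\qquad
\delta\chi^i=\frac14D\epsilon^i-\frac38\gamma^{\mu\nu}F^{ij}_{\mu\nu}\epsilon_j\,,
\end{equation}
where $\nabla$ includes $V$. On such a background, two $Q$ transformations commute into a covariant diffeomorphism $\delta^{\rm cov}_\xi$. This is a diffeomorphism accompanied by the Lorentz and $\SU(2)_I$ transformations with parameters $-\iota_\xi\omega$ and $-\iota_\xi V$. A $Q$ and an $S$ transformation commute into Weyl, Lorentz and $\SU(2)_I$ transformations, with the same bilinear parameters as in the rigid algebra.

We use frames adapted to the defect, so that four of the $e^A$ pull back to zero on $\Sigma$. The structure group there is locally
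\begin{equation}
G=\SO(2)\times\SU(2)_L\times\SU(2)_R\times\SU(2)_I\,.
\end{equation}
The Levi-Civita connection and $V$ induce a $G$-connection $\bA$ on $\Sigma$, with curvature $\bF$. To keep the frame adapted, a $Q$ transformation is accompanied by a rotation, linear in $\psi$, that mixes tangent and normal directions.

Let $\Gamma=\log(Z_\Sigma/Z)$ be the defect contribution to the generating functional. Bulk anomalies cancel in this ratio. We assume the following.
\begin{itemize}
\item[(A1)] Up to anomalies, $\Gamma$ is invariant under the local symmetries that preserve the defect. For diffeomorphisms this means that $\xi|_\Sigma$ is tangent to $\Sigma$, and for $Q$-supersymmetry that $\epsilon|_\Sigma$ has the preserved chirality. The anomalies are integrals over $\Sigma$ of local densities of dimension two.
\item[(A2)] Counterterms can be chosen so that these diffeomorphisms are not anomalous, and the Lorentz and $\SU(2)_I$ anomalies follow from \eqref{eq:I4} by descent.
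\end{itemize}
The first assumption says that the superconformal defect can be coupled to background supergravity, as in \cite{Wang}. The second is the usual classification of 't~Hooft anomalies. We do not assume that the $Q$ or $S$ anomalies vanish.

The consistency conditions are algebraic identities among local expressions. We can therefore evaluate them in Euclidean signature and with complex parameters.

\section{Weyl anomalies from 't Hooft anomalies}\label{sec:proof}

In this section, we derive \eqref{eq:main}. We first write a consistency condition that equates a combination of Weyl and 't~Hooft anomalies to the unknown supersymmetry anomaly. We then evaluate it on two families of backgrounds for which the latter integrates to zero.

\subsection{Covariant anomalies}

By (A2), a transformation $\delta_\lambda\bA=d\lambda+[\bA,\lambda]$ gives $\delta_\lambda\Gamma=\frac12\int_\Sigma\langle\lambda,d\bA\rangle$. The invariant bilinear form $\langle\cdot,\cdot\rangle$ is a universal multiple of the one defined by $\CI_4$. Following Bardeen and Zumino \cite{BZ}, we associate with any variation $\delta$ of the background fields the quantity
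\begin{equation}
\Theta(\delta)=\delta\Gamma+\frac12\int_\Sigma\langle\bA\wedge\delta\bA\rangle\,.
\end{equation}
Under a gauge transformation, the two terms change by $\frac12\int\langle\lambda,d\delta\bA\rangle$ and $\frac12\int\langle d\lambda\wedge\delta\bA\rangle$, which cancel. So $\Theta$ is a gauge and diffeomorphism invariant one-form on the space of backgrounds. When $\delta$ is a symmetry, $\Theta(\delta)$ is local, and we call it the covariant anomaly. In particular,
\begin{equation}\label{eq:cov}
\Theta(\delta_\lambda)=\int_\Sigma\langle\lambda,\bF\rangle\,,\qquad \Theta(\delta^{\rm cov}_\xi)=0\,.
\end{equation}
The first equation follows from an integration by parts. In the second, the integrand is $\frac12\langle\bA\wedge\iota_\xi\bF\rangle-\frac12\langle\iota_\xi\bA,d\bA\rangle$. This is the contraction of $\xi$ with a three-form on $\Sigma$, so it vanishes.

Taking the exterior derivative of $\Theta$ gives the Wess--Zumino condition in the form
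\begin{equation}\label{eq:WZ}
\delta_1\Theta(\delta_2)-\delta_2\Theta(\delta_1)-\Theta([\delta_1,\delta_2])=\int_\Sigma\langle\delta_1\bA\wedge\delta_2\bA\rangle\,.
\end{equation}
We will use two cases in which the right-hand side is zero.

The first is that of two Weyl transformations $\delta^{\rm W}_\sigma$. Only the $\SO(2)$ part of $\bA$ varies, by $*d\sigma$, and the integrand is exact. The covariant Weyl anomaly is thus subject to the usual classification \cite{ST}. There is no $G$-singlet linear in $F$, so for $T=0$ the only invariant to be added to \eqref{eq:weyl} is $D$. After removing trivial terms with covariant counterterms,
\begin{equation}\label{eq:weylD}
\Theta(\delta^{\rm W}_\sigma)=\frac{1}{24\pi}\int_\Sigma\sigma\left(a_\Sigma R_\Sigma+d_1\oII^2-d_2W^{ab}{}_{ab}+d_3D\right)\vol_\Sigma\,.
\end{equation}

The second case is that of two fermionic symmetries on a bosonic background. Then $\delta_1\bA$ and $\delta_2\bA$ vanish, because they are odd in the background fermions.

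We also need the general form of the $Q$ anomaly. Integrating by parts along $\Sigma$, we can write it in terms of $\epsilon$ and its symmetrized normal covariant derivatives. These are independent functions on $\Sigma$. Their coefficients are therefore unique, and the invariance of $\Theta$ makes them covariant. For a parallel spinor $\epsilon_0$, dimensional analysis then fixes the part linear in the fermions to be
\begin{equation}\label{eq:B}
\CB[\psi,\chi]=\int_\Sigma\bar\epsilon_0\left(\nabla\nabla\psi+\nabla\chi+\II\,\nabla\psi+\II\,\chi+\mathcal O_2\,\psi\right)\vol_\Sigma\,.
\end{equation}
Each term stands for a sum of $G$-invariant contractions with unknown constant coefficients. The symbol $\mathcal O_2$ denotes the Riemann tensor, $F$, $D$, $\nabla\II$ or $\II^2$. We will use nothing else about $\CB$.

\subsection{K\"ahler backgrounds}

Take holomorphic coordinates $(z,y^1,y^2)$, with $\Sigma=\{y=0\}\cong\mathbb C$, and a K\"ahler metric $g_{m\bar n}=\pd_m\pd_{\bar n}K$. Since anomalies are local, the metric is only needed near $\Sigma$. Label spinors by their weights under $(J_1,J_2,J_3;I_3)$ in a unitary frame, and let
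\begin{equation}
\epsilon_0=\left|\tfrac12,\tfrac12,\tfrac12;\tfrac12\right\rangle,\qquad
\eta_0=\left|-\tfrac12,-\tfrac12,-\tfrac12;-\tfrac12\right\rangle,\qquad \gamma_{\bar m}\eta_0=0\,.
\end{equation}
We choose orientations so that the defect preserves the parameters with $J_1=\frac12$.

We set $T=0$ and turn on $V$ along $I_3$ so as to cancel the trace of the $\mathrm U(3)$ connection. Both spinors are then parallel, and $F$ is proportional to the Ricci form. If $c_T$ and $c_N$ are the first Chern forms of the tangent and normal bundles of $\Sigma$, we have
\begin{equation}\label{eq:twist}
x_1=c_T\,,\qquad x_2+x_3=c_N\,,\qquad x_I=-c_T-c_N\,.
\end{equation}

To evaluate $\delta\chi$, diagonalize the Ricci tensor at a point, with eigenvalues $\rho_m$. The matrix acting on $\epsilon$ in \eqref{eq:susy} is $\frac14D+b\,I_3\sum_m\rho_mJ_m$, for a numerical constant $b$. It annihilates $\epsilon_0$ if $D=-b\sum_m\rho_m$, which is a fixed multiple of the ambient scalar curvature $R$. We make this choice, so that the supersymmetry $\delta_0$ with parameter $\epsilon_0$ preserves the background. On $\gamma_m\eta_0$ the same matrix has eigenvalue
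\begin{equation}\label{eq:eig}
-\frac b4\sum_n\rho_n-\frac b2\Big(\rho_m-\frac12\sum_n\rho_n\Big)=-\frac b2\,\rho_m\,.
\end{equation}

Now let $\sigma$ be a function and $\xi$ a $(1,0)$ vector field tangent to $\Sigma$, both of compact support in $z$. Define a second fermionic transformation $\delta'$ by
\begin{equation}
\epsilon=\xi^m\gamma_m\eta_0\,,\qquad\eta=-\sigma\eta_0\,.
\end{equation}
On $\Sigma$ this $\epsilon$ has $J_1=\frac12$, so $\delta'$ preserves the defect. From \eqref{eq:susy} and \eqref{eq:eig},
\begin{equation}\label{eq:dprime}
\delta'\psi_n=(\nabla_n\xi^m-\sigma\delta^m_n)\gamma_m\eta_0\,,\qquad
\delta'\psi_{\bar n}=\pd_{\bar n}\xi^m\gamma_m\eta_0\,,\qquad
\delta'\chi\propto R^m{}_n\xi^n\gamma_m\eta_0\,.
\end{equation}
Up to an overall constant, the commutator of the two transformations is
\begin{equation}\label{eq:comm}
[\delta',\delta_0]\propto\delta^{\rm cov}_\xi-\frac12\left(\delta^{\rm W}_\sigma+\delta_{\sigma h}\right),\qquad h=J_1+J_2+J_3-4I_3\,.
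\end{equation}
The combination in parentheses is the one that defines the superconformal index \cite{BBMR}. As a check, it leaves $\epsilon_0$ invariant: $\frac12+\frac32-2=0$. The compensating rotations only mix tangent with normal directions, so they do not change the $G$-valued parameters in \eqref{eq:comm}.

By \eqref{eq:cov}, the covariant anomaly of $\delta_{\sigma h}$ is proportional to $(\pd_{x_1}+\pd_{x_2}+\pd_{x_3}-4\pd_{x_I})\CI_4$. Using \eqref{eq:roots} and \eqref{eq:twist},
\begin{equation}\label{eq:Th}
\Theta(\delta_{\sigma h})=-s\int_\Sigma\sigma\left[2k_I(c_T+c_N)+k_R\,c_N-\frac{k_g}{12}c_T\right].
\end{equation}
The constant $s$ depends only on the normalization of descent, and not on the theory or the defect. We will fix it in section~\ref{sec:norm}.

Next we evaluate \eqref{eq:weylD}. Let $H$ be the trace of $\II$, and $P_{\mu\nu}=\frac14(R_{\mu\nu}-\frac1{10}Rg_{\mu\nu})$ the Schouten tensor. The Gauss equation reads
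\begin{equation}\label{eq:gauss}
R_\Sigma+\oII^2-W^{ab}{}_{ab}=\frac12H^2+2P^a{}_a\,.
\end{equation}
A holomorphic curve has $H=0$, $R_\Sigma\vol_\Sigma=4\pi c_T$ and $R^a{}_a\vol_\Sigma=4\pi(c_T+c_N)$. Hence
\begin{equation}
\big(\oII^2-W^{ab}{}_{ab}\big)\vol_\Sigma=2\pi(c_N-c_T)-\frac{R}{10}\vol_\Sigma\,.
\end{equation}
Adding \eqref{eq:weylD} and \eqref{eq:Th}, we find $\Theta(\delta^{\rm W}_\sigma+\delta_{\sigma h})=\int_\Sigma\sigma\,\CE$, where
\begin{equation}\label{eq:E}
\CE=A_T\,c_T+A_N\,c_N+\Big(A_R\,R+\frac{d_1-d_2}{24\pi}\,\oII^2\Big)\vol_\Sigma\,,
\end{equation}
\begin{equation}\label{eq:A}
A_T=\frac{a_\Sigma}{6}-\frac{d_2}{12}-s\Big(2k_I-\frac{k_g}{12}\Big)\,,\qquad
A_N=\frac{d_2}{12}-s\,(2k_I+k_R)\,,
\end{equation}
and $A_R$ is a combination of $d_2$ and $d_3$.

We can now apply \eqref{eq:WZ} to $\delta'$ and $\delta_0$. The term $\delta_0\Theta(\delta')$ vanishes, because $\Theta(\delta')$ is odd in the fermions and $\delta_0\psi=\delta_0\chi=0$. The diffeomorphism in \eqref{eq:comm} drops out by \eqref{eq:cov}. Absorbing a constant into $\CB$, we are left with
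\begin{equation}\label{eq:master}
\int_\Sigma\sigma\,\CE=\CB[\delta'\psi,\delta'\chi]\,.
\end{equation}

\subsection{Asymptotically conical backgrounds}

We would like to use \eqref{eq:master} with $\sigma=1$ and $\xi$ holomorphic. In that case, define
\begin{equation}
\varphi=\xi^m\pd_mK-K\,.
\end{equation}
Then $\nabla_n\xi_{\bar m}-g_{n\bar m}=\pd_n\pd_{\bar m}\varphi$. Moreover $R_{n\bar m}\xi^n=-\pd_{\bar m}\nabla_n\xi^n=-\pd_{\bar m}\Box\varphi$, with $\Box=g^{m\bar n}\pd_m\pd_{\bar n}$. So \eqref{eq:dprime} becomes
\begin{equation}\label{eq:Psi}
\delta'\psi_n=g^{m\bar p}\pd_n\pd_{\bar p}\varphi\,\gamma_m\eta_0\,,\qquad\delta'\psi_{\bar n}=0\,,\qquad
\delta'\chi\propto g^{m\bar p}\pd_{\bar p}\Box\varphi\,\gamma_m\eta_0\,.
\end{equation}
We write $\CB_g[\varphi]$ for the value of $\CB$ on these fields. It is local and linear in $\varphi$. The spinors $\epsilon_0$ and $\eta_0$ have opposite weights and appear once each. Therefore $\CB_g[\varphi]$ is invariant under holomorphic coordinate changes that preserve $\Sigma$, acting on both $g$ and $\varphi$.

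These parameters do not have compact support, so we have to rule out a boundary term. Suppose that for $|z|\geq1$ there are locally defined holomorphic coordinates $Z(z),Y^1,Y^2$ in which
\begin{equation}\label{eq:adm}
\Sigma=\{Y=0\}\,,\qquad K=|Z|^2+|Y|^2\,,\qquad\xi=(Z-Z_0)\pd_Z+Y\cdot\pd_Y\,,
\end{equation}
with $Z_0$ constant. The fields \eqref{eq:Psi} then vanish for $|z|\ge1$.

Choose a smooth function $\varrho(z,\bar z)$ equal to one for $|z|\le2$ and to zero for $|z|\geq3$, and apply \eqref{eq:master} with parameters $\varrho\,\xi$ and $\sigma=\varrho$. The variation \eqref{eq:dprime} is the sum of \eqref{eq:Psi} and of
\begin{equation}
\tilde\psi_\mu=\pd_\mu\varrho\;\xi^m\gamma_m\eta_0\,,\qquad\tilde\chi=0\,,
\end{equation}
which is supported in $2\le|z|\le3$. There the background is flat and $\II=0$, so only the first term of \eqref{eq:B} can contribute, and covariant derivatives commute. Two normal derivatives annihilate $\tilde\psi$, which is at most linear in $Y$. A term with a tangential derivative is the divergence of a compactly supported vector field on $\Sigma$. This vector field is built covariantly, so it is single-valued even when $Z$ and $Y$ are not. Hence $\CB[\tilde\psi,\tilde\chi]=0$, and
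\begin{equation}\label{eq:global}
\int_\Sigma\CE=\CB_g[\varphi]
\end{equation}
whenever \eqref{eq:adm} holds. We now apply this to two families of metrics.

\subsubsection{Smoothed cones}

Let $\ell(z,\bar z)$ be a smooth real function equal to $\log|z|^2$ for $|z|\ge1$, and let $u(z,\bar z)$ be real and supported in the unit disc. For small $\alpha$, $\beta$ and $u$, take
\begin{equation}
K=e^{\alpha\ell}|z|^2+e^{\beta\ell}|y|^2+u\,|y|^4\,,\qquad
\xi=\frac{z\pd_z}{1+\alpha}+\Big(1-\frac{\beta}{1+\alpha}\Big)\,y\cdot\pd_y\,.
\end{equation}
Condition \eqref{eq:adm} holds with $Z=z^{1+\alpha}$, $Y=z^\beta y$ and $Z_0=0$. In particular $\varphi=0$ for $|z|\geq1$. The isometry $y\to-y$ forces $\II=0$. At large $|z|$ the metrics on $T\Sigma$ and on the determinant of the normal bundle scale as $|z|^{2\alpha}$ and $|z|^{4\beta}$, so
\begin{equation}
\int_\Sigma c_T=-\alpha\,,\qquad\int_\Sigma c_N=-2\beta\,.
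\end{equation}

We work to first order in $(\alpha,\beta,u)$. Since $\varphi$ is itself of first order, $\CB_g[\varphi]$ can be evaluated with the flat metric. By \eqref{eq:B} and \eqref{eq:Psi}, it is then the integral over $y=0$ of a constant-coefficient combination of fourth derivatives of $\varphi$. Any term with a tangential derivative integrates to zero. Four normal derivatives select the coefficient of $|y|^4$ in $\varphi$, which is
\begin{equation}
(z\pd_z+2-1)\,u=\pd_z(zu)\,.
\end{equation}
This integrates to zero as well. So \eqref{eq:global} gives, at first order,
\begin{equation}
-\alpha A_T-2\beta A_N+A_R\int_\Sigma R\,\vol_\Sigma=0\,.
\end{equation}
For $\alpha=\beta=0$, $R|_\Sigma$ is a non-zero multiple of $\Box^2(u|y|^4)|_{y=0}=12u$. Choosing $\int u\neq0$ shows that $A_R=0$. Varying $\alpha$ and $\beta$, we conclude that
\begin{equation}\label{eq:step1}
A_T=A_N=A_R=0\,.
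\end{equation}

\subsubsection{Extrinsic curvature}

Let $f(z,\bar z)$ be a small complex function supported in the unit disc, and take
\begin{equation}
K=|z|^2+|y|^2+f\,\bar y^1+\bar f\,y^1\,,\qquad\xi=L+y\cdot\pd_y\,,\qquad L=(z-z_0)\pd_z\,.
\end{equation}
Condition \eqref{eq:adm} holds for every $z_0\in\mathbb C$. To first order in $f$, the second fundamental form is given by the Christoffel symbol $\pd_zg_{z\bar y^1}=\pd_z^2f$. Using \eqref{eq:step1}, the left-hand side of \eqref{eq:global} at second order is thus a positive multiple of
\begin{equation}\label{eq:lhs}
(d_1-d_2)\int d^2z\,|\pd_z^2f|^2\,.
\end{equation}

On the right-hand side, we have
\begin{equation}
\varphi=\bar y^1(L-1)f+y^1L\bar f-z_0\bar z\,,
\end{equation}
and the last term drops out of \eqref{eq:Psi}. At second order, $\CB_g[\varphi]$ contains one factor of $f$ or $\bar f$ from the metric and one from $\varphi$. Invariance under phase rotations of $y^1$ pairs $f$ with $\bar f$. Translation invariance in $z$ and dimensional analysis require four derivatives with constant coefficients. After integrating by parts, invariance under phase rotations of $z$ leaves only $\mathcal P=\pd_z^2\pd_{\bar z}^2$. Thus
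\begin{equation}
\CB_g[\varphi]=b_1\int d^2z\,\bar f\,\mathcal P(L-1)f+b_2\int d^2z\,f\,\mathcal PL\bar f\,,
\end{equation}
with constants $b_1,b_2$ that do not depend on $f$ or $z_0$. The transpose of $L$ is $-L-1$, and $(L+1)\mathcal P=\mathcal P(L-1)$. The two integrals are therefore opposite:
\begin{equation}\label{eq:rhs}
\CB_g[\varphi]=(b_1-b_2)\int d^2z\,\bar f\,\mathcal P(L-1)f\,.
\end{equation}

Now \eqref{eq:lhs} does not depend on $z_0$, while \eqref{eq:rhs} contains $-z_0(b_1-b_2)\int\bar f\,\mathcal P\pd_zf$. The last integral is non-zero for suitable $f$, for example a bump function times a plane wave of large momentum. Hence $b_1=b_2$, so \eqref{eq:rhs} vanishes for all $f$. Then \eqref{eq:lhs} vanishes too, and
\begin{equation}\label{eq:step2}
d_1=d_2\,.
\end{equation}

\subsection{Normalization and consequences}\label{sec:norm}

Equations \eqref{eq:A}, \eqref{eq:step1} and \eqref{eq:step2} give $d_1=d_2=s(24k_I+12k_R)$ and $a_\Sigma=s(24k_I+6k_R-\frac12k_g)$. One example is enough to fix $s$.

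When $\epsilon$ has definite two-dimensional chirality, one of the two null tangent one-forms, say $e^{--}$, is $Q$-invariant on $\Sigma$. The compensating rotation does not affect its pullback. The action $\int_\Sigma e^{--}\wedge\bar\lambda\,d\lambda$ of a left-moving Weyl fermion is then supersymmetric with $\lambda$ inert, and defines a defect satisfying (A1) and (A2). It has $a_\Sigma=\frac12(c_L+c_R)=\frac12$, $k_g=-1$ and $k_I=k_R=0$. Hence $s=1$, and we arrive at
\begin{equation}\label{eq:final}
d_1=d_2=24k_I+12k_R\,,\qquad a_\Sigma=24k_I+6k_R-\frac{k_g}{2}\,.
\end{equation}
This completes the derivation of \eqref{eq:main}.

The second relation is a check. The R-charge of an $\CN=(0,2)$ subalgebra is $\mathcal R=4I_3-2R_3$, with anomaly $k_{\mathcal{RR}}=8k_I+2k_R$. We have thus recovered the formula $a_\Sigma=3k_{\mathcal{RR}}-k_g/2$ of \cite{Wang}, which was not used above.

The first relation has a similar reading. The charge $\mathcal F=2(I_3-R_3)$ commutes with the same subalgebra, and
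\begin{equation}
d_1=d_2=6\,k_{\mathcal{RF}}\,.
\end{equation}
In a two-dimensional SCFT this mixed anomaly would vanish, by $c$-extremization \cite{BB}. The same is true on a defect for currents that are localized on $\Sigma$ \cite{Wang}. The current for $\mathcal F$ lives in the bulk, and the B-type anomalies measure the failure of extremization in its direction.

Two further consequences are immediate. First, $d_1$ is a positive multiple of the norm of the displacement operator. Unitarity therefore bounds the 't~Hooft anomalies:
\begin{equation}\label{eq:bound}
2k_I+k_R\ge0\,,
\end{equation}
with equality only if the displacement operator vanishes. Second, the defect contribution to the entanglement entropy of a sphere of radius $R_0$ centered on the defect is $\frac13(a_\Sigma-\frac35d_2)\log(R_0/\varepsilon)$ \cite{JORR}. It too is now fixed by 't~Hooft anomalies:
\begin{equation}\label{eq:EE}
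S_{\rm EE}=\Big(\frac{16}{5}k_I-\frac25k_R-\frac16k_g\Big)\log\frac{R_0}{\varepsilon}\,.
\end{equation}

\section{Anomaly inflow on the tensor branch}\label{sec:inflow}

In this section, we evaluate \eqref{eq:final} for the SCFTs engineered in F-theory \cite{HMRV}. Moving onto the tensor branch preserves $G$, so $\CI_4$ can be computed at low energies. The results apply to a superconformal defect with the low-energy description specified below. We do not prove that one exists for every charge.

Let $C_{ij}$ be the Dirac pairing of the BPS strings, and define
\begin{equation}
(v,w)=v_i(C^{-1})^{ij}w_j\,,\qquad\kappa_i=2-C_{ii}\,.
\end{equation}
Let $r_i$ be the dual Coxeter number of the $i$-th gauge algebra $\mathfrak g_i$, with $r_i=1$ if $\mathfrak g_i$ is trivial. The Green--Schwarz four-forms are \cite{OSTY}
\begin{equation}
I^i=\frac14{\rm Tr}F_i^2+(C^{-1})^{ij}\Big(r_j\,c_2(I)-\frac{\kappa_j}{4}\,p_1(TM_6)\Big)\,,
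\end{equation}
where $p_1(TM_6)=p_1(T\Sigma)-2c_2(L)-2c_2(R)$ on the defect.

At low energies, the defect is a source of charge $q_i$ for the two-forms, together with a two-dimensional theory on $\Sigma$. The inflow onto such a source was computed in \cite{ShT}. In our conventions it reads
\begin{equation}\label{eq:inflow}
\CI_4^{\rm in}(q)=\frac12(q,q)\big(c_2(L)-c_2(R)\big)-q_iI^i\,.
\end{equation}
The signs are such that $Q^j$ dynamical BPS strings have charge $-C_{ij}Q^j$ and worldsheet anomaly $-\CI_4^{\rm in}(-CQ)$. The linear term is the one used in \cite{AMRT}. The quadratic term comes from the field of the defect itself.

The gauge anomaly $-\frac14q_i{\rm Tr}F_i^2$ must be canceled on $\Sigma$. For $q_i\geq0$, this is done by a left-moving sector carrying $\mathfrak g_i$ currents at level $q_i$. We take it to be neutral under $\SU(2)_R\times\SU(2)_I$, and call its central charge $c_{\rm 2d}$. Comparing with \eqref{eq:I4}, we find
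\begin{equation}
k_I=(q,r)\,,\qquad k_R=\frac12(q,q)+\frac12(q,\kappa)\,,\qquad k_g=-6(q,\kappa)-c_{\rm 2d}\,.
\end{equation}
Then \eqref{eq:final} gives
\begin{equation}\label{eq:general}
\begin{split}
d_1=d_2&=24(q,r)+6(q,q)+6(q,\kappa)\,,\\
a_\Sigma&=24(q,r)+3(q,q)+6(q,\kappa)+\frac{c_{\rm 2d}}{2}\,.
\end{split}
\end{equation}
The B-type anomalies do not depend on the choice of left-moving sector.

\subsection{D4-brane defects}

For the NS5--D6--D8 quivers, $C$ is the Cartan matrix of $A_{N-1}$, $\kappa=0$ and $\mathfrak g_i=\mathfrak{su}(r_i)$. The D4--D6 strings give $q_i$ left-moving fermions in the fundamental of $\mathfrak{su}(r_i)$, neutral under the R-symmetry \cite[App.~B]{AMRT}. They cancel the gauge anomaly and have $c_{\rm 2d}=\sum_iq_ir_i$. This turns \eqref{eq:general} into \eqref{eq:D4}.

For example, take equal ranks $r_i=k$ and a single D4-brane at node $j$. Then
\begin{equation}
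d_1=d_2=\Big(12k+\frac6N\Big)j(N-j)\,,\qquad a_\Sigma=\Big(12k+\frac3N\Big)j(N-j)+\frac k2\,.
\end{equation}
It was suggested in \cite{AMRT} that the gravitational anomaly is the only subleading correction to $a_\Sigma$. We see that there is a second one, which is larger when $k$ and $j/N$ are held fixed at large $N$.

\subsection{Other theories}

For the $\CN=(2,0)$ theories, $\kappa=0$, $c_{\rm 2d}=0$, $r$ is the Weyl vector $\rho$, and $q$ is a highest weight $\lambda$. Then \eqref{eq:general} gives $d_2=24(\lambda,\rho)+6(\lambda,\lambda)$. This agrees with the results of \cite{JORR,COBRS,MT}, none of which entered our derivation.

For a single curve of self-intersection $-n$ without matter, $n=3,4,5,6,8,12$, one has $r=3(n-2)$. The defect of unit charge has $d_1=d_2=66-126/n$.

For the rank-$N$ E-string theory, $r_i=1$, $\kappa_i=\delta_{i1}$ and $(C^{-1})^{ij}=N+1-\max(i,j)$. The defect $q_i=\delta_{iN}$, with $c_{\rm 2d}=0$, has
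\begin{equation}\label{eq:Estring}
a_\Sigma=24N+9\,,\qquad d_1=d_2=24N+12\,.
\end{equation}
This allows a heuristic test of the terms involving $\kappa$. The dual object should be an M2-brane at the pole of $S^4/\mathbb Z_2$. Near it, the geometry is that of the $A_{n-1}$ $\CN=(2,0)$ theory with an effective flux $n$. The bulk anomaly $a=\frac{64}7N^3+\frac{144}7N^2+\frac{99}7N$ \cite{CDI} equals $\frac87n^3+O(N)$ for $n=2N+\frac32$. The fundamental Wilson surface has $a_\Sigma=12n-9$ and $d_2=12n-6$, up to $O(1/n)$. With the same $n$, these are the values in \eqref{eq:Estring}.

\section{Probe branes and free fields}\label{sec:checks}

According to \eqref{eq:final}, the ratio $d_{1,2}/a_\Sigma$ equals $1$ when $k_I$ dominates, and $2$ when only $k_R$ contributes. In this section we test both ratios directly.

\subsection{Probe D4-branes}

Consider D4-branes on $\tilde M_3\times S^2$, at their BPS positions in the internal space, with $\tilde M_3$ a submanifold of unit-radius AdS$_7$. By \cite[(2.11), (3.7)]{AMRT}, their action is
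\begin{equation}
S=\mathcal T\,\vol(\tilde M_3)\,,\qquad\mathcal T=\frac4\pi(q,r)\,.
\end{equation}
The same holds when AdS$_7$ is replaced by any Einstein space with the same cosmological constant. For a minimal $\tilde M_3$ ending on $\Sigma$, Graham and Witten \cite{GW} showed that
\begin{equation}
\vol(\tilde M_3)=\frac{{\rm Area}(\Sigma)}{2\varepsilon^2}-\frac18\log\frac1\varepsilon\int_\Sigma\big(H^2+4P^a{}_a\big)\vol_\Sigma+O(1)\,.
\end{equation}
By \eqref{eq:gauss}, the coefficient of $\log(1/\varepsilon)$ in $-S$ is $\frac{\mathcal T}4\int(R_\Sigma+\oII^2-W^{ab}{}_{ab})\vol_\Sigma$. Comparing with \eqref{eq:weyl},
\begin{equation}\label{eq:probe}
a_\Sigma=d_1=d_2=6\pi\mathcal T=24(q,r)\,,
\end{equation}
which is the leading term of \eqref{eq:D4}.

In \cite{AMRT}, $d_2$ was instead inferred from the entanglement entropy, computed in a hyperbolic black hole. In the coordinates of \cite[(3.11)]{AMRT}, the brane has two branches, $\phi=0$ and $\phi=\pi$, covering $x_1>0$ and $x_1<0$. Each spans $0\le\upsilon\le\upsilon_c=\log(2R_0/\varepsilon)$. The integral \cite[(3.18)]{AMRT} includes only one of them. The full regulated length is $2\upsilon_c$, as also used in \cite{HYZ1,HYZ2}.

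With both branches, the renormalized action at inverse temperature $\beta$ is $-\mathcal T\beta\rho_h^2\upsilon_c$, up to a term linear in $\beta$ that does not affect the entropy. The horizon radius obeys $4\pi/\beta=6\rho_h-4/\rho_h$, so $\beta^2\pd_\beta\rho_h^2=-4\pi/5$ at $\beta=2\pi$. Therefore
\begin{equation}
S_{\rm EE}=\frac{4\pi}5\mathcal T\upsilon_c=\frac{16}5(q,r)\log\frac{2R_0}{\varepsilon}\,,
\end{equation}
in agreement with \eqref{eq:EE} and \eqref{eq:probe}. Equating half of this coefficient to $\frac13(a_\Sigma-\frac35d_2)$ gives $d_2=32(q,r)$, which accounts for \eqref{eq:old}.

\subsection{The free tensor multiplet}

The BPS surface operator of a free tensor multiplet has $k_I=k_g=0$. In flat space its expectation value comes from scalar and two-form exchange, which cancel for a plane \cite{DPT1}:
\begin{equation}
\Gamma\propto\int_\Sigma\int_\Sigma\frac{1-\hat n(x)\cdot\hat n(x')}{|x-x'|^4}\,,
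\end{equation}
where $\hat n$ is the unit tangent bivector. At small separation, the numerator averages over directions to $\frac14\II^2|x-x'|^2$. The logarithmic divergence is therefore proportional to the integral of $\II^2$. By \eqref{eq:gauss}, $\II^2=R_\Sigma+2\,\oII^2$ in flat space. Hence $d_1=2a_\Sigma$, as \eqref{eq:final} requires.

\section{Discussion}

We have shown, under assumptions (A1) and (A2), that all three Weyl anomalies of a half-BPS string defect in an $\CN=(1,0)$ SCFT are linear in its 't~Hooft anomalies. As a result, the displacement norm, the stress tensor one-point function and the universal entanglement entropy can be computed on the tensor branch, whether or not the theory has a supergravity dual. We also obtained the unitarity bound \eqref{eq:bound}.

The relations \eqref{eq:final} can be inverted:
\begin{equation}
k_I=\frac{2a_\Sigma+k_g-d_2}{24}\,,\qquad k_R=\frac{2d_2-2a_\Sigma-k_g}{12}\,.
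\end{equation}
The Casimir energy and R\'enyi entropy of \cite{HYZ2} can thus be written in terms of Weyl anomalies, together with $k_g$ and $k_L$. At large $N$, the torus result $\log\langle W\rangle=\beta(q,r)$ of \cite{AMRT} equals $\beta d_2/24$, so the factor $1/32$ in the conjecture made there should read $1/24$. We have not derived the Casimir energy itself.

Two problems remain open. The term $6(q,q)$ in \eqref{eq:D4} competes with the leading one when $q_i\sim r_i$, and is a prediction for backreacted AdS$_3\times S^3$ solutions of massive IIA. Moreover, section~\ref{sec:proof} used only one supercharge and its superconformal partner. We expect the method to extend to $\CN=(0,2)$ surface defects in four and six dimensions, where the Weyl anomaly contains more terms.

\appendix
\section{Comparison with the two-dimensional quiver}\label{app:quiver}

Dynamical strings can be added to a defect without changing its total anomaly. This gives a test of the quadratic term in \eqref{eq:inflow}.

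The theory on $Q^i$ D2-branes in the presence of the D4-branes is the quiver of \cite[App.~B]{AMRT}, where we take no semi-infinite D2-branes. Its anomalies were computed there with doublets normalized to have charges $\pm1$. In our normalization they are
\begin{equation}
k_I^{\rm 2d}=r_iQ^i\,,\qquad k_R^{\rm 2d}=q_iQ^i-\frac12C_{ij}Q^iQ^j\,,\qquad k_g^{\rm 2d}=-\sum_iq_ir_i\,.
\end{equation}
The total charge of this configuration is $w=q-CQ$. Adding the inflow \eqref{eq:inflow} for this charge gives
\begin{equation}
k_I=(w,r)+k_I^{\rm 2d}=(q,r)\,,\qquad k_R=\frac12(w,w)+k_R^{\rm 2d}=\frac12(q,q)\,.
\end{equation}
The dependence on $Q$ cancels, and it would not cancel for any other coefficient of $(w,w)$. Every choice of $Q$ therefore leads to the same Weyl anomalies \eqref{eq:D4}.

\begin{thebibliography}{99}\small
\bibitem{AFGJ} D.~Anselmi, D.~Z.~Freedman, M.~T.~Grisaru and A.~A.~Johansen, \emph{Nonperturbative formulas for central functions of supersymmetric gauge theories}, hep-th/9708042.
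\bibitem{CDI} C.~C\'ordova, T.~T.~Dumitrescu and K.~Intriligator, \emph{Anomalies, renormalization group flows, and the $a$-theorem in six-dimensional $(1,0)$ theories}, arXiv:1506.03807.
\bibitem{BT} M.~Beccaria and A.~A.~Tseytlin, \emph{Conformal anomaly $c$-coefficients of superconformal 6d theories}, arXiv:1510.02685.
\bibitem{CDI2} C.~C\'ordova, T.~T.~Dumitrescu and K.~Intriligator, \emph{$\CN=(1,0)$ anomaly multiplet relations in six dimensions}, arXiv:1912.13475.
\bibitem{GW} C.~R.~Graham and E.~Witten, \emph{Conformal anomaly of submanifold observables in AdS/CFT correspondence}, hep-th/9901021.
\bibitem{ST} A.~Schwimmer and S.~Theisen, \emph{Entanglement entropy, trace anomalies and holography}, arXiv:0802.1017.
\bibitem{BMMS} L.~Bianchi, M.~Meineri, R.~C.~Myers and M.~Smolkin, \emph{R\'enyi entropy and conformal defects}, arXiv:1511.06713.
\bibitem{JORR} K.~Jensen, A.~O'Bannon, B.~Robinson and R.~Rodgers, \emph{From the Weyl anomaly to entropy of two-dimensional boundaries and defects}, arXiv:1812.08745.
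\bibitem{Wang} Y.~Wang, \emph{Surface defect, anomalies and $b$-extremization}, arXiv:2012.06574.
\bibitem{BL} L.~Bianchi and M.~Lemos, \emph{Superconformal surfaces in four dimensions}, arXiv:1911.05082.
\bibitem{DPT2} N.~Drukker, M.~Probst and M.~Tr\'epanier, \emph{Defect CFT techniques in the 6d $\CN=(2,0)$ theory}, arXiv:2009.10732.
\bibitem{Estes} J.~Estes, D.~Krym, A.~O'Bannon, B.~Robinson and R.~Rodgers, \emph{Wilson surface central charge from holographic entanglement entropy}, arXiv:1812.00923.
\bibitem{COBRS} A.~Chalabi, A.~O'Bannon, B.~Robinson and J.~Sisti, \emph{Central charges of 2d superconformal defects}, arXiv:2003.02857.
\bibitem{MT} C.~Meneghelli and M.~Tr\'epanier, \emph{Bootstrapping string dynamics in the 6d $\CN=(2,0)$ theories}, arXiv:2212.05020.
\bibitem{AMRT} F.~Apruzzi, N.~Mekareeya, B.~Robinson and A.~Tomasiello, \emph{Superconformal anomalies for string defects in six-dimensional $\CN=(1,0)$ SCFTs}, arXiv:2407.18049.
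\bibitem{AFRT} F.~Apruzzi, M.~Fazzi, D.~Rosa and A.~Tomasiello, \emph{All AdS$_7$ solutions of type II supergravity}, arXiv:1309.2949.
\bibitem{CT} S.~Cremonesi and A.~Tomasiello, \emph{6d holographic anomaly match as a continuum limit}, arXiv:1512.02225.
\bibitem{HYZ2} Z.-X.~Huang, M.-K.~Yuan and Y.~Zhou, \emph{Supersymmetric observables from surface defect anomalies in 4d and 6d SCFTs}, arXiv:2610.18086.
\bibitem{HYZ1} Z.-X.~Huang, M.-K.~Yuan and Y.~Zhou, \emph{From Weyl anomaly to defect supersymmetric R\'enyi entropy and Casimir energy}, arXiv:2501.09498.
\bibitem{CM} D.~Cassani and D.~Martelli, \emph{Supersymmetry on curved spaces and superconformal anomalies}, arXiv:1307.6567.
\bibitem{DT} N.~Drukker and M.~Tr\'epanier, \emph{Observations on BPS observables in 6d}, arXiv:2012.11087.
\bibitem{Papa} I.~Papadimitriou, \emph{Supersymmetry anomalies in $\CN=1$ conformal supergravity}, arXiv:1902.06717.
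\bibitem{ShT} H.~Shimizu and Y.~Tachikawa, \emph{Anomaly of strings of 6d $\CN=(1,0)$ theories}, arXiv:1608.05894.
\bibitem{BSV} E.~Bergshoeff, E.~Sezgin and A.~Van Proeyen, \emph{Superconformal tensor calculus and matter couplings in six dimensions}, Nucl.\ Phys.\ B \textbf{264} (1986) 653.
\bibitem{CVP} F.~Coomans and A.~Van Proeyen, \emph{Off-shell $\CN=(1,0)$, $D=6$ supergravity from superconformal methods}, arXiv:1101.2403.
\bibitem{BZ} W.~A.~Bardeen and B.~Zumino, \emph{Consistent and covariant anomalies in gauge and gravitational theories}, Nucl.\ Phys.\ B \textbf{244} (1984) 421.
\bibitem{BBMR} J.~Bhattacharya, S.~Bhattacharyya, S.~Minwalla and S.~Raju, \emph{Indices for superconformal field theories in 3, 5 and 6 dimensions}, arXiv:0801.1435.
\bibitem{BB} F.~Benini and N.~Bobev, \emph{Exact two-dimensional superconformal R-symmetry and $c$-extremization}, arXiv:1211.4030.
\bibitem{HMRV} J.~J.~Heckman, D.~R.~Morrison, T.~Rudelius and C.~Vafa, \emph{Atomic classification of 6D SCFTs}, arXiv:1502.05405.
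\bibitem{OSTY} K.~Ohmori, H.~Shimizu, Y.~Tachikawa and K.~Yonekura, \emph{Anomaly polynomial of general 6d SCFTs}, arXiv:1408.5572.
\bibitem{DPT1} N.~Drukker, M.~Probst and M.~Tr\'epanier, \emph{Surface operators in the 6d $\CN=(2,0)$ theory}, arXiv:2003.12372.
\end{thebibliography}

\end{document}
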